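\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calA}{\mathcal A}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\POmega}{\operatorname{P}\!\Omega}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
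\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The inverse Galois problem for orthogonal groups of non-square discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 6$ be even and let $\ell\geq 5$ be prime. We prove that the simple groups $\POmega_n^+(\ell)$ and $\POmega_n^-(\ell)$ are both Galois groups of regular extensions of $\QQ(t)$ as soon as some positive integer up to $\exp(cn/\log n)$ is a non-square modulo $\ell$, where $c>0$ is an absolute constant. Zywina had proved this when the non-square is $2$, $3$, $5$ or $7$. It follows that both groups occur for every $\ell$ once $n\gg \log\ell\,\log\log\ell$. With the recently obtained zero-free half-plane for Dirichlet $L$-functions, $n\gg \log\log\ell\,\log\log\log\ell$ is enough. The representations come from twists of hyperelliptic curves having a degenerate fiber whose dual graph has a prescribed number of spanning trees.
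\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ is said to \defi{occur regularly} if it is the Galois group of an extension of $\QQ(t)$ in which $\QQ$ is algebraically closed. By Hilbert's irreducibility theorem, such a group is a Galois group over every number field. Every finite group is expected to occur regularly, but this is unknown even for the classical simple groups over prime fields. For orthogonal groups of dimension at least $5$, Zywina \cite{Zy} settled all cases with $\ell\geq5$ except one family: the even-dimensional spaces over $\FF_\ell$ whose discriminant is not a square. That family is our subject.

\subsection{The groups}

Let $\ell\geq 5$ be a prime. By a \defi{non-square} modulo $\ell$ we always mean a quadratic non-residue, so it is prime to $\ell$. Let $V$ be an \defi{orthogonal space} over $\FF_\ell$, that is, a finite-dimensional vector space with a non-degenerate symmetric pairing $\ang{\,}{\,}$. Its \defi{discriminant} $\disc(V)\in\FF_\ell^\times/(\FF_\ell^\times)^2$ is the class of a Gram determinant; it equals the spinor norm of $-I$. We write $\Omega(V)$ for the kernel of the spinor norm on $\SO(V)$, and $\POmega(V)$ for its quotient by its center.

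Suppose that $n=\dim V$ is even and at least $6$. Then $\Omega(V)$ is perfect and $\POmega(V)$ is simple. The latter is called $\POmega_n^+(\ell)$ if $\disc(V)$ is the class of $(-1)^{n/2}$, and $\POmega_n^-(\ell)$ otherwise. Exactly one of these two groups thus comes from a space of non-square discriminant, and for that space
\begin{equation}\label{E:split}
\SO(V)=\Omega(V)\times\{\pm I\},\qquad \POmega(V)=\Omega(V).
\end{equation}

\subsection{Main results}

\begin{theorem}\label{T:main}
There is an absolute constant $c>0$ with the following property. Let $n\geq 6$ be an even integer and $\ell\geq 5$ a prime. The groups $\POmega_n^+(\ell)$ and $\POmega_n^-(\ell)$ both occur regularly if either of the following holds.
\begin{enumerate}[\rm (i)]
\item Some positive integer $a<2n$ with $a\equiv 2$ or $3 \pmod 4$ is a non-square modulo $\ell$.
\item Some positive integer $d\leq \exp(cn/\log n)$ is a non-square modulo $\ell$.
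\end{enumerate}
\end{theorem}

Part (ii) is the main result. It applies whenever there is a positive non-square $d\leq D$, where $D\geq 5$ and $n\geq C\log D\log\log D$ for a suitable absolute constant $C$. Bounds for the least non-square therefore give statements with no congruence condition.

\begin{corollary}\label{C:all}
There is an absolute constant $C$ such that $\POmega_n^+(\ell)$ and $\POmega_n^-(\ell)$ both occur regularly, for even $n\geq 6$, in each of the following ranges:
\begin{enumerate}[\rm (i)]
\item $\ell\geq 5$ and $n\geq C\log\ell\,\log\log\ell$;
\item $\ell\geq 17$ and $n\geq C\log\log\ell\,\log\log\log\ell$.
\end{enumerate}
\end{corollary}

For (i) we take $D=\ell$. For (ii) we use the theorem of the preprint \cite{Op} that no Dirichlet $L$-function vanishes for $\operatorname{Re}s>7/8$. By the classical argument \cite[Chapter 13]{MV}, it implies that the least non-square modulo $\ell$ is $O((\log\ell)^8)$. Any other fixed zero-free half-plane would serve, and nothing else in this paper depends on \cite{Op}.

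For a fixed dimension, Dirichlet's theorem turns Theorem~\ref{T:main}(ii) into a doubly exponential density bound.

\begin{corollary}
For even $n\geq6$, the set of primes $\ell$ for which $\POmega_n^+(\ell)$ or $\POmega_n^-(\ell)$ fails to occur regularly has upper density at most $2^{-\pi(\exp(cn/\log n))}$, where $\pi$ is the prime counting function.
\end{corollary}

Theorem~\ref{T:main}(i) is explicit. It allows the non-square to be $2$, $3$, $5$, $7$ or $11$ in every even dimension $n\geq6$ (for $5$, use $a=2$ or $a=10$). The case $n=6$ reads as follows.

\begin{corollary}
If $\ell\geq5$ and one of $2,3,5,7,11$ is a non-square modulo $\ell$, then $\PSL_4(\FF_\ell)$ and $\PSU_4(\FF_\ell)$ occur regularly.
\end{corollary}

This includes $\PSL_4(\FF_{311})$, the first of these groups left out by \cite[Corollary 1.3]{Zy}.

\subsection{Some previous work and related cases}

The closest earlier result is the following, which we shall use.

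\begin{theorem}[Zywina {\cite[Theorem 1.1 and Corollary 1.2]{Zy}}]\label{T:Zywina}
Let $V$ be an orthogonal space over $\FF_\ell$ of even dimension $n\geq6$, with $\ell\geq5$. Then $\POmega(V)$ occurs regularly if $\disc(V)$ is a square. It also does so if one of $2,3,5,7$ is a non-square modulo $\ell$.
\end{theorem}

Zywina's theorem subsumes, for $\ell\geq 5$, cases found by Reiter \cite{Re} and by Malle and Matzat \cite{MM}. In every dimension it leaves out a set of primes of density $1/16$. Katz's middle convolution \cite{Ka} and its matrix forms \cite{DR,Vo} realize many further classical groups, typically in dimensions that are large compared with the size of the field. Cyclic covers give other series of linear and unitary groups \cite{Ne}. Automorphic methods give groups of type $D$ over $\QQ$, without control of the exact finite field \cite{Ze}.

We have not been able to remove the hypothesis on $\ell$ altogether. For fixed $n$ our constructions yield finitely many discriminants, and a positive proportion of primes make all of them squares. The statement that both groups occur regularly for all even $n\geq6$ and all $\ell$ is therefore not proved here.

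Several ingredients are borrowed. The use of quadratic twists, and the appearance of Tamagawa numbers in the discriminant, come from \cite{Zy}. The matrices of \S\ref{S:twists} are a version of those of Dettweiler--Reiter and V\"olklein. Lemma~\ref{L:reflections} adapts an argument of Hall \cite{Ha}. Encoding a hyperelliptic degeneration by a tree of clusters is standard, see \cite{DDMM}. Continued fractions were used to prescribe spanning tree counts and effective resistances by Chan, Kontorovich and Pak \cite{CP,CKP}. Our situation requires graphs of a more restricted shape than theirs.

\subsection{A special case}

We sketch the case where $n=6$ and $11$ is the least non-square modulo $\ell$. There is an elliptic curve $E/\QQ(t)$ whose bad fibers at finite places have types $\I_{11}$, $\I_1$, $\I_2^*$, $\I_2^*$. Twist $E[\ell]$ by $t-u$ and take cohomology on the $t$-line. This gives a representation of the fundamental group of an open part of the $u$-line on an orthogonal space $V$ of dimension $6$. The discriminant of $V$ is a product of local terms, and it equals $11$. The determinant is ramified only at the two multiplicative fibers, so it becomes trivial on a rational double cover. There the image lies in $\SO(V)$, and \eqref{E:split} projects it to $\Omega(V)$. No spinor norm has to be computed.

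A fiber of type $\I_d$ forces the conductor, and hence $n$, to grow linearly with $d$. In higher genus the role of $d$ is played by the number of spanning trees of the dual graph of the fiber, and this can be exponential in the genus. That is the source of Theorem~\ref{T:main}(ii). The price is a large number of additional nodal fibers, each of which would ramify the determinant. We cancel their effect by tensoring with a rank $2$ sheaf with monodromy $\mathfrak S_3$.

\subsection{Overview}

In \S\ref{S:groups} we give a test for a subgroup of $\Or(V)$ to contain $\Omega(V)$. In \S\ref{S:twists} we compute the monodromy and discriminant of a family of quadratic twists of a symplectic sheaf. These results are combined into a criterion in \S\ref{S:criterion}, which is applied to elliptic curves in \S\ref{S:elliptic}. In \S\ref{S:trees} we construct the trees that we need, and in \S\ref{S:hyperelliptic} we turn them into hyperelliptic curves.

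\subsection*{Notation}
Sheaves are \'etale sheaves of $\FF_\ell$-vector spaces. We fix an embedding $\Qbar\subset\CC$ and identify geometric monodromy with topological monodromy. Implied constants are absolute. From now on $\ell\geq7$; the prime $5$ is covered by Theorem~\ref{T:Zywina}.

\section{Subgroups of orthogonal groups}\label{S:groups}

Let $V$ be an orthogonal space over $\FF_\ell$ of dimension $n\geq3$.

\begin{proposition}\label{P:big}
Let $G\subseteq\Or(V)$ be an irreducible subgroup generated by elements $B_1,\dots,B_r$ with $(B_i^2-I)^3=0$. Let $\rho_i$ be the algebraic multiplicity of $-1$ as an eigenvalue of $B_i$. Assume that:
\begin{enumerate}[\rm (a)]
\item $G$ contains a reflection;
\item $G$ contains a unipotent $g_0\neq I$ with $(g_0-I)^2=0$ or $\rank(g_0-I)=2$;
\item $\sum_{\rho_i\geq3}\rho_i<n/2$.
\end{enumerate}
Then $G\supseteq\Omega(V)$.
\end{proposition}

Call an anisotropic vector $v$ a \defi{root} if the reflection $r_v$ lies in $G$. The set of roots is non-empty and $G$-stable, so it spans $V$.

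\subsection{The reflections of $G$}

\begin{lemma}\label{L:reflections}
If every root lies in $W\cup W^\perp$ for a subspace $W\neq0$, then $W=V$.
\end{lemma}
\begin{proof}
Join two roots when they are not orthogonal, and let $V_1,\dots,V_k$ be the spans of the connected components. They are mutually orthogonal and span $V$. Hence $V$ is their orthogonal direct sum, and $G$ permutes them transitively. If $k=1$, then either all roots lie in $W$ or all lie in $W^\perp$, and the lemma follows. So suppose that $k\geq2$, and put $b=n/k$.

An element $g\in G$ with $(g-I)^3=0$ has order dividing $\ell$. If it moved $V_j$, then $x,gx,g^2x,g^3x$ would be independent for $0\neq x\in V_j$, which is impossible. So $g$ preserves each $V_j$. This applies to $g_0$. Orthogonal groups of dimension at most $2$ have order prime to $\ell$, so $b\geq3$.

It also applies to $B_i^2$, so $B_i$ permutes the $V_j$ as a product of $k_i$ disjoint transpositions for some $k_i\geq 0$. On the sum of two interchanged spaces, $B_i$ is conjugate to $-B_i$. Thus $\rho_i\geq bk_i$. Transitivity requires $\sum k_i\geq k-1$. Therefore $\sum_{\rho_i\geq3}\rho_i\geq b(k-1)\geq n/2$, contrary to (c).
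\end{proof}

\subsection{Eichler transformations}

For a non-zero isotropic vector $e$ and $x\in e^\perp$, define
\[
E_{e,x}(y)=y+\ang ye x-\ang yx e-\tfrac12\ang xx\ang ye e .
\]
The map $x\mapsto E_{e,x}$ is a homomorphism $e^\perp\to\Omega(V)$ with kernel $\FF_\ell e$. We have $E_{\alpha e,x}=E_{e,\alpha x}$ and $gE_{e,x}g^{-1}=E_{ge,gx}$ for $g\in\Or(V)$. If $e,f$ are isotropic and $\ang ef\neq0$, then the elements $E_{e,x}$ and $E_{f,y}$ generate $\Omega(V)$; see \cite[Chapter 11]{Ta}. As we work over a prime field, $E_{e,x}\in G$ implies $E_{e,\alpha x}\in G$ for every scalar $\alpha$.

For a non-degenerate subspace $U$, we let $\Omega(U)$ act trivially on $U^\perp$. When $\dim U=3$, this group is transitive on the isotropic lines of $U$ and on the vectors of $U$ of any given non-zero norm. We need two observations.

\begin{enumerate}[(E1)]
\item \emph{If $e\neq0$ is isotropic, $v\perp e$, and $v$ and $v+e$ are roots, then $E_{e,v}\in G$.} Indeed, $r_{v+e}r_v=E_{e,\alpha v}$ with $\alpha=-2/\ang vv$.
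\item \emph{If $E_{e,v}\in G$ with $v$ anisotropic, and $w$ is a root with $\ang we\neq0$, then $e,v,w$ span a non-degenerate $3$-space $U$, and $\Omega(U)\subseteq G$.} Indeed, the Gram determinant is $-\ang we^2\ang vv$, and $E_{e,v}$ and its conjugate by $r_w$ generate $\Omega(U)$.
\end{enumerate}

\subsection{Proof of Proposition~\ref{P:big}}

We first find $E_{e,v}\in G$ with $v$ anisotropic. If $(g_0-I)^2=0$, choose a root $v$ with $e:=(g_0-I)v\neq0$. Then $e$ is isotropic and orthogonal to $v$, and (E1) applies. Otherwise $\log g_0$ is a nilpotent skew operator of rank $2$. It has the form $y\mapsto\ang yev-\ang yve$ for a basis $e,v$ of its image. This plane is degenerate by nilpotence, so we may take $e$ in its radical. Then $g_0=E_{e,v}$, and $v$ is anisotropic because $(g_0-I)^2\neq0$.

By (E2), there is now a non-degenerate $3$-space $U$ with $\Omega(U)\subseteq G$. Let $Z$ be the subspace of those $z\in U^\perp$ such that $E_{e,z}\in G$ for one, or equivalently every, non-zero isotropic $e\in U$.

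\emph{We claim that if $w=u+z$ is a root with $0\neq u\in U$ and $z\in U^\perp$, then $z\in Z$.} Assume $z\neq0$. Choose an isotropic $e\in U$ with $\ang eu=1$ and an anisotropic $v\in U\cap e^\perp$. Then $e,v,u$ is a basis of $U$. By (E2), the span $U'$ of $e,v,w$ satisfies $\Omega(U')\subseteq G$.

Suppose that $z$ is isotropic. Then $E_{e,z}$ maps $U$ onto $U'$. Take $g\in\Omega(U)$ with $ge=4e$. The element $(E_{e,z}gE_{e,z}^{-1})g^{-1}=E_{e,-3z}$ lies in $G$, so $z\in Z$.

Suppose that $z$ is anisotropic. The equation $\alpha^2\ang vv+\gamma^2\ang zz=\ang ww$ has at least $\ell-1>4$ solutions, so it has one with $\alpha\gamma\neq0$. Choose $\beta$ such that $\gamma w+\beta e$ has the same norm as $w$. This vector is in the $\Omega(U')$-orbit of $w$, so it is a root. Its component in $U$ has norm $\alpha^2\ang vv$. Applying $\Omega(U)$, we find that $\alpha v+\gamma z$ and $\alpha v+\gamma z+e$ are both roots. By (E1) we have $E_{e,\alpha v+\gamma z}\in G$. Since $E_{e,v}\in G$, we get $z\in Z$. This proves the claim.

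Now let $w\in U^\perp$ be a root with $\ang wz\neq0$ for some $z\in Z$. For a non-zero isotropic $e\in U$, the vector $E_{e,z}(w)=w-\ang wz e$ is a root, so the claim gives $w\in Z$. Thus every root lies in $U\oplus Z$ or is orthogonal to it. Lemma~\ref{L:reflections} shows that $Z=U^\perp$. Hence $G$ contains $E_{e,x}$ for all non-zero isotropic $e\in U$ and all $x\in e^\perp$, and these generate $\Omega(V)$. \qed

\section{Families of quadratic twists}\label{S:twists}

\subsection{Setup}\label{SS:setup}

Let $S=\{s_1,\dots,s_r\}\subset\Qbar$ be a Galois-stable set and put $M=\Aff^1_\QQ-S$. Let $\calH$ be a lisse sheaf on $M$ with a non-degenerate alternating pairing $\calH\times\calH\to\FF_\ell(1)$. Over $\CC$, its fiber is a symplectic space $(H,\omega)$. Standard loops around the $s_i$ act by elements $A_1,\dots,A_r\in\Sp(H)$, and $A:=A_1\cdots A_r$ is the inverse of the monodromy at $\infty$. We assume:
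\begin{enumerate}[(H1)]
\item the $A_i$ generate an irreducible subgroup of $\Sp(H)$;
\item $(A_i^2-I)^2=0$ for all $i$;
\item $\det(I+A)\neq0$.
\end{enumerate}

Put $H_i=(A_i-I)H=\ker(A_i-I)^\perp$ and $n=\sum_i\dim H_i$. The formula
\[
\chi_i\big(x,(A_i-I)y\big)=\omega(x,y)\qquad(x\in H_i,\ y\in H)
\]
defines a non-degenerate bilinear form on $H_i$. Let $\delta(A_i)\in\FF_\ell^\times/(\FF_\ell^\times)^2$ be its determinant. Let $\rho_i$ be the rank of $A_i-I$ on the generalized eigenspace of $A_i$ for the eigenvalue $1$.

The generalized eigenspace for $-1$ is symplectic and $A_i-I$ is invertible on it. It therefore contributes an even number to $\dim H_i$ and a square to $\delta(A_i)$. In particular $n\equiv\sum\rho_i\pmod2$.

We will use these definitions for the first homology of curves. There is a sign $\epsilon$, depending only on orientation conventions, such that the Dehn twist $T_a$ about a curve of class $a$ satisfies
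\begin{equation}\label{E:Dehn}
\omega((T_a-I)x,y)=\epsilon\,\omega(x,a)\,\omega(y,a).
\end{equation}
Thus $\delta(T_a^m)=\epsilon m$ if $a\neq0$ in $H$ and $\ell\nmid m$.

\subsection{Main representation}

\begin{proposition}\label{P:rep}
There is a representation $\theta\colon\pi_1(M)\to\GL(V)$ of dimension $n$ over $\FF_\ell$ that preserves a non-degenerate symmetric pairing. The group $G=\theta(\pi_1(M_{\Qbar}))$ is generated by elements $B_1,\dots,B_r$, where $B_i$ generates an inertia group at $s_i$, and the following hold.
\begin{enumerate}[\rm (a)]
\item The space $(B_i-I)V$ is isomorphic to $H_i$, with $B_i$ corresponding to $-A_i$.
\item $G$ is irreducible.
\item $G$ preserves a non-degenerate symmetric pairing of discriminant $(-2)^n\det(I+A)\prod_i\delta(A_i)$.
\end{enumerate}
\end{proposition}

We do not claim at this point that the two pairings agree.

To construct $\theta$, let $X=\{(t,u)\in M\times M: t\neq u\}$, and let $j\colon X\hookrightarrow\PP^1\times M$ be the inclusion. Let $\calL$ be the rank one sheaf attached to $\sqrt{t-u}$, and let $\pi\colon \PP^1\times M\to M$ be the projection to $u$. Pull $\calH$ back to $X$ through the coordinate $t$, and consider
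\[
R^1\pi_*\,j_*(\calH\otimes\calL).
\]
The complement of $X$ is finite \'etale over $M$ and all ramification is tame. So this sheaf is lisse and its formation commutes with base change, as in \cite[\S3.2]{Zy}. Cup product gives it a symmetric pairing with values in $\FF_\ell$, which is non-degenerate by Poincar\'e duality \cite[V, Proposition 2.2]{Mi}. Let $\theta$ be the corresponding representation.

\subsection{Proof of Proposition~\ref{P:rep}}

\subsubsection*{The matrices}
Let $u$ vary in a large disc containing $S$, and take the base point of the $t$-line outside this disc. The group $\Pi=\pi_1(\CC-S-\{u\})$ is free on loops $\gamma_1,\dots,\gamma_r,\gamma_0$ around $s_1,\dots,s_r,u$. They act on $H$ by $A_1,\dots,A_r,-I$. The space $V$ consists of the classes in $H^1(\Pi,H)$ that are trivial on every inertia group. This is no condition at $u$, nor at $\infty$ by (H3). Each class has a unique cocycle $\xi$ with $\xi(\gamma_0)=0$. The values $\xi_i=\xi(\gamma_i)$ thus identify $V$ with $\bigoplus_{i=1}^rH_i$.

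The standard generators of $\pi_1(M(\CC))$ move $u$ once around each $s_i$. The $i$-th one acts on $\Pi$ by Artin's automorphism \cite[Corollary 1.8.3]{Bi}. Writing $\kappa=\gamma_i\gamma_0\gamma_i^{-1}\gamma_0^{-1}$, it is
\[
\gamma_j\mapsto\gamma_j\ \ (1\leq j<i),\qquad \gamma_i\mapsto\gamma_i\kappa^{-1},\qquad \gamma_j\mapsto\kappa\gamma_j\kappa^{-1}\ \ (j>i),\qquad \gamma_0\mapsto\kappa\gamma_0 .
\]
The element $\kappa$ acts trivially on $H$, and $\xi(\kappa)=2\xi_i$. Compose $\xi$ with the automorphism and add the coboundary of $\xi_i$, which restores the value $0$ at $\gamma_0$. The result is
\[
B_i\xi=\xi+\psi_i(\xi_i),\qquad\text{where}\quad
\psi_i(x)_j=\begin{cases}(A_j-I)x& j<i,\\ -(A_i+I)x& j=i,\\ -(A_j-I)x& j>i.\end{cases}
\]

Define $\psi\colon V\to V$ by $\psi(x)=\sum_i\psi_i(x_i)$. Define also $\Sigma\colon V\to H$, $\iota\colon H\to V$ and $\nu\colon V\to V$ by
\[
\Sigma(x)=\sum_ix_i,\qquad \iota(h)_j=(A_j-I)A_{j+1}\cdots A_rh,\qquad \nu(x)_j=x_j-(A_j-I)\sum_{i>j}x_i .
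\]
Telescoping gives $\Sigma\iota=A-I$ and $(\nu\iota(h))_j=(A_j-I)h$. It follows that $\psi=-\nu\,(2I+\iota\Sigma)$. Since $\nu$ is unipotent,
\begin{equation}\label{E:detpsi}
\det\psi=(-2)^n\det(I+\tfrac12\Sigma\iota)=(-2)^n\,2^{-\dim H}\det(I+A)\neq0 .
\end{equation}
In particular $\psi_i$ is injective. We have $(B_i-I)V=\psi_i(H_i)$ and $B_i\psi_i(x)=\psi_i(-A_ix)$, which proves (a).

\subsubsection*{Irreducibility}
Let $V'\neq0$ be a $G$-stable subspace, and let $H_i'$ be its projection to $H_i$. Then $\psi_i(H_i')\subseteq V'$, so $(A_j-I)H_i'\subseteq H_j'$ for all $i$ and $j$. The subspace $\sum_iH_i'$ of $H$ is therefore stable under all $A_j$, and it equals $H$ by (H1). This gives $H_j'=H_j$ for all $j$. Hence $V'\supseteq\psi(V)=V$, which proves (b).

\subsubsection*{The pairing}
Let $\chi=\bigoplus\chi_i$ and put $\ang xy=\chi(\psi^{-1}x,y)$. Writing $x_i=(A_i-I)\tilde x_i$ and $y_i=(A_i-I)\tilde y_i$, we compute
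\[
\ang{\psi x}{\psi y}=\sum_{j<i}\big(\omega(x_j,y_i)+\omega(y_j,x_i)\big)-\sum_j\big(\omega(A_j\tilde x_j,\tilde y_j)+\omega(A_j\tilde y_j,\tilde x_j)\big).
\]
So the pairing is symmetric. It is preserved by $B_i$ because
\[
\ang{B_i\xi}{B_i\xi}-\ang\xi\xi=2\chi_i(\xi_i,\xi_i)-\chi_i(\xi_i,(A_i+I)\xi_i)=-\omega(\xi_i,\xi_i)=0 .
\]
Its determinant is $\det\chi/\det\psi$. Part (c) follows from \eqref{E:detpsi}, since $\dim H$ is even. \qed

\section{A criterion}\label{S:criterion}

\begin{theorem}\label{T:criterion}
Keep the notation and assumptions of \S\ref{SS:setup}, and suppose that $n\geq6$. Assume further that:
\begin{enumerate}[\rm (A)]
\item $\rho_i$ is odd for exactly two indices $i$, both corresponding points $s_i$ are rational, and $\rho_i=1$ for at least one of them;
\item for some $i$, either $A_i=-I$, or $\dim H=2$ and $-A_i$ is unipotent;
\item $\sum_{\rho_i\geq3}\rho_i<n/2$;
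\item $\det(I+A)\prod_i\delta(A_i)$ is a non-square modulo $\ell$.
\end{enumerate}
Then $n$ is even, and $\POmega_n^+(\ell)$ and $\POmega_n^-(\ell)$ both occur regularly.
\end{theorem}

\begin{proof}
The integer $n$ is even by (A). Give $V$ the pairing of Proposition~\ref{P:rep}(c). Its discriminant is a non-square by (D). In view of Theorem~\ref{T:Zywina}, it is enough to show that $\Omega(V)$ occurs regularly.

By Proposition~\ref{P:rep}(a) and (H2), we have $(B_i^2-I)^3=0$, and $-1$ is an eigenvalue of $B_i$ of multiplicity $\rho_i$. If $\rho_i=1$, the semisimple part $B_i^\ell$ is a reflection. For the index in (B), the element $B_i\neq I$ is unipotent, and either $(B_i-I)^2=0$ or $\rank(B_i-I)=2$. Proposition~\ref{P:big} gives $G\supseteq\Omega(V)$. Hence $G$ is absolutely irreducible and the two pairings in Proposition~\ref{P:rep} are proportional. So $\theta$ takes values in $\Or(V)$.

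We have $\det B_i=(-1)^{\rho_i}$. Number the points in (A) as $s_1$ and $s_2$. The character $\det\theta$ then cuts out the field $\QQ(u,v)$, where
\[
v^2=b\,(u-s_1)/(u-s_2)
\]
for some $b\in\QQ^\times$. This field is $\QQ(v)$. Let $W\to M$ be the corresponding double cover. We have $\theta(\pi_1(W))\subseteq\SO(V)$. The group $\theta(\pi_1(W_{\Qbar}))$ has index at most $2$ in $G$, so it contains the perfect group $\Omega(V)$. Composing $\theta$ with the projection given by \eqref{E:split}, we obtain a homomorphism $\pi_1(W)\to\Omega(V)$ that is surjective on $\pi_1(W_{\Qbar})$. It defines a regular Galois extension of $\QQ(v)$ with group $\Omega(V)$.
\end{proof}

By Theorem~\ref{T:Zywina}, \emph{we may and do assume in the rest of the paper that $2$ and $3$ are squares modulo $\ell$.}

\section{Proof of Theorem~\ref{T:main}(i)}\label{S:elliptic}

The non-square $a$ is not $2$ or $3$. Write $a=4k+2$ or $a=4k+3$ with $k\geq1$. The inequality $a<2n$ says that $n\geq2k+2$.

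\subsection{A Belyi function}

The next lemma is an instance of the familiar principle that a dessin determined by its ramification data is defined over $\QQ$. Many similar series appear in \cite{PZ}.

\begin{lemma}\label{L:Belyi}
There is a function $J\in\QQ(t)$, unramified outside $\{0,1728,\infty\}$, with the following properties.
\begin{enumerate}[\rm (a)]
\item Its poles are a rational point of order $a$, a rational point of order $1$, and $k$ points of order $2$.
\item On $\Aff^1$, all zeros of $J$ are triple and all zeros of $J-1728$ are double.
\item The point $t=\infty$ is a simple zero of $J$ if $a=4k+3$, and of $J-1728$ if $a=4k+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The degree must be $a+2k+1$. Over $\CC$, such covers correspond to connected plane graphs $J^{-1}([0,1728])$, whose vertices are the zeros of $J$. There are $2k+1$ trivalent vertices and one free end. The free end is a univalent vertex if $a=4k+3$ and a half-edge if $a=4k+2$. The faces have $a,1,2,\dots,2$ corners.

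One such graph is the chain consisting of a loop, then $k$ digons, then the free end, with consecutive pieces joined by single edges. We claim that it is the only one. The face with one corner is bounded by a loop. A face with two corners is a digon on two distinct trivalent vertices, since otherwise the cover would have degree $3$. The loop meets no digon. Two digons are also disjoint, since otherwise they would make up the whole graph, which contains a loop. The loop and the digons therefore use all $2k+1$ trivalent vertices. Collapsing them leaves a connected graph with two ends and $k$ bivalent vertices, which is a path. This proves the claim.

The cover has no non-trivial automorphism, because an automorphism must fix the unique simple pole. Being unique and without automorphisms, the cover descends to $\QQ$. The pole of order $a$, the simple pole and the point in (c) are singled out by their ramification indices, so they are rational. The source is thus $\PP^1_\QQ$, and we move the last point to $\infty$.
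\end{proof}

\subsection{The elliptic curve}

Let $E/\QQ(t)$ have $j$-invariant $J$. At a pole of order $m$ its Kodaira symbol is $\I_m$ or $\I_m^*$. At every other finite point it is $\I_0$ or $\I_0^*$, by Lemma~\ref{L:Belyi}(b). After a quadratic twist by a polynomial in $\QQ[t]$, we may assume that the bad fibers on $\Aff^1$ are:
\begin{itemize}
\item $\I_a$ and $\I_1$, at the two rational poles;
\item $\I_2^*$ at each of the $k$ double poles;
\item $\I_0^*$ at $n/2-k-1$ further rational points.
\end{itemize}
Take $\calH=E[\ell]$ with the Weil pairing. At the first two points, $A_i$ is a transvection, $\rho_i=1$, and $\delta(A_i)$ equals $\epsilon a$ and $\epsilon$ respectively. At the other points, $-A_i$ is unipotent, $\dim H_i=2$, $\rho_i=0$, and $\delta(A_i)$ is a square. So (H2) holds and $\sum\dim H_i=n$.

By Lemma~\ref{L:Belyi}(c), the element $A$ has order $3$, $4$ or $6$. Hence $\det(I+A)\in\{1,2,3\}$, which gives (H3). If the $A_i$ had a common eigenvector, then $A$ would have an eigenvalue $\pm1$. It does not, so (H1) holds. Conditions (A), (B) and (C) of Theorem~\ref{T:criterion} are clear, and the product in (D) is the class of $a$. The theorem applies. \qed

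\section{Trees}\label{S:trees}

\subsection{Some invariants}

A \defi{tree} will be a finite rooted tree $T$ with at least one edge. Its \defi{leaves} are the vertices without children. Write $|T|$ for the number of edges and $\lambda(T)$ for the number of leaves. For a vertex $u$, let $\lambda_u$ be the number of leaves that are equal to or descend from $u$. Write $u\preceq v$ if $u$ is a non-root vertex on the path from the root to $v$. The \defi{weight} of $T$ is
\[
w(T)=\max_{v\text{ a leaf}}\ \sum_{u\preceq v}\lambda_u\ \leq\ |T|^2 .
\]
Let $\Gamma_T$ be the graph obtained by identifying all the leaves, and let $\tau(T)$ be its number of spanning trees. This section is devoted to the following result.

\begin{proposition}\label{P:tree}
For every sufficiently large integer $d$ there is a tree $T$ such that $\lambda(T)$ is even,
\[
\lambda(T)\ll\log d,\qquad w(T)\ll\log\log d,
\]
and $\tau(T)/d$ lies in the subgroup of $\QQ^\times$ generated by the positive integers less than $d$.
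\end{proposition}

Let $\tau'(T)$ be the number of spanning trees when the root is also identified with the leaves. Clearly $1\leq\tau'(T)\leq2^{|T|}$. The \defi{conductance} of $T$ is $\sigma(T)=\tau(T)/\tau'(T)$. A single edge has $\tau=\tau'=\sigma=1$.

Every tree is built from single edges by two operations. The \defi{wedge} $T_1\vee T_2$ identifies the two roots. Under it, $\sigma$ is additive, $\tau'$ is multiplicative, and $w$ is the larger of the two weights. The tree $T^+$ is obtained by attaching a new root above the old one. Deletion and contraction of the new edge give
\[
\sigma(T^+)=\frac{\sigma(T)}{1+\sigma(T)},\qquad\text{and we have}\qquad w(T^+)=w(T)+\lambda(T).
\]
It follows by induction that $\sigma(T)\leq|T|$.

\subsection{Smooth denominators}

For a positive rational $x$, let $s(x)$ be the sum of the partial quotients in its continued fraction, including the integer part. Every positive rational is reached from $1$ by the maps $x\mapsto x+1$ and $x\mapsto x/(1+x)$, and each of them increases $s$ by one. So there is a tree with conductance $x$ and $s(x)$ edges. We also have $s(1-x)=s(x)$ for $0<x<1$.

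\begin{theorem}[Bourgain \cite{Bo}]\label{T:Bourgain}
There is an absolute constant $C_1$ such that every rational number in $(0,1)$ with denominator $q$ is a finite sum $\sum_\alpha\pm x_\alpha$ of rationals $x_\alpha\in(0,1)$ with $\sum_\alpha s(x_\alpha)\leq C_1\log q$.
\end{theorem}

We take $C_1\geq2$.

\begin{lemma}\label{L:smooth}
Let $Q\geq2$ be an integer all of whose prime power divisors are at most $z$, and let $x\in Q^{-1}\ZZ$.
\begin{enumerate}[\rm (a)]
\item There is a tree with $\sigma(T)\equiv x\pmod\ZZ$, $|T|\leq C_1\log Q$ and $w(T)\leq(C_1\log z)^2$.
\item If $x\geq C_1\log Q$, there is a tree with $\sigma(T)=x$, $|T|\leq2x$ and $w(T)\leq(C_1\log z)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=\sum_qx_q$ with $x_q\in q^{-1}\ZZ$, where $q$ runs over the prime powers exactly dividing $Q$. There is a tree $T_q$ with $\sigma(T_q)\equiv x_q\pmod \ZZ$ and $|T_q|\leq C_1\log q$. Indeed, if $x_q$ is an integer we take a single edge. Otherwise we apply Theorem~\ref{T:Bourgain} to its fractional part, replace each term $-x_\alpha$ by $1-x_\alpha$, and wedge the resulting trees. The wedge of the $T_q$ proves (a). In case (b), its conductance differs from $x$ by an integer and is at most $x$. Wedge on the missing number of single edges.
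\end{proof}

\subsection{Prime denominators}

For a prime $p$, Lemma~\ref{L:smooth} only gives weight $O((\log p)^2)$. We now improve this.

\begin{lemma}\label{L:prime}
There is an absolute constant $C_2$ such that for every prime $p$ and every $x\in p^{-1}\ZZ$, some tree satisfies $\sigma(T)\equiv x\pmod\ZZ$, $|T|\leq C_2\log p$ and $w(T)\leq C_2\log p$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:smooth} we may assume that $p$ is large. Put
\[
Y=\frac p{16C_1\log p},\qquad k=\lceil\sqrt{\log p}\,\rceil,\qquad z=(2Y)^{1/k}.
\]
Then $\log z\leq\sqrt{\log p}$ and $\log z\sim k$. By the prime number theorem with its classical error term, the interval $[2^{-1/k}z,z]$ contains $\gg z/k^2$ primes. Let $\calA$ be the set of products of $k$ distinct primes from this interval. Then $\calA\subset[Y,2Y]\subset(1,p)$, and
\[
|\calA|\geq z^ke^{-O(k\log k)}\geq p^{3/4}.
\]

Fix $R\in\calA$. For $a,b\in\calA$, the number $pR/(ab)$ lies between $4C_1\log p$ and $32C_1\log p$. Apply Lemma~\ref{L:smooth}(b) to $pR/(ab)-1$, with $Q=ab<p^2$ and with $z^2$ in place of $z$. We get a tree $T_{a,b}$ of that conductance, whose size and weight are $O(\log p)$. The tree $T_{a,b}^+$ also has size and weight $O(\log p)$, and
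\[
\sigma(T_{a,b}^+)=1-\frac{ab}{pR}.
\]

For $h\not\equiv0\pmod p$, the Cauchy--Schwarz inequality gives $|\sum_{a,b\in\calA}e^{2\pi ihab/p}|\leq p^{1/2}|\calA|$. Each residue modulo $p$ therefore has at least
\[
p^{-1}\big(|\calA|^8-(p-1)p^2|\calA|^4\big)>0
\]
representations as $\sum_{i=1}^4a_ib_i$ with $a_i,b_i\in\calA$. Choose one with $\sum a_ib_i\equiv-pxR\pmod p$. The wedge $T'$ of the four trees $T_{a_i,b_i}^+$ satisfies $x-\sigma(T')\in R^{-1}\ZZ$. Apply Lemma~\ref{L:smooth}(a) with $Q=R$ to this difference, and wedge the result with $T'$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:tree}}

Let $y$ be the least prime such that $Q=\prod_{p\leq y}p$ is at least $d$. Then $y\ll\log d$ and $d\leq Q<dy$. Let $m$ be the least integer such that $x:=dm/Q$ is at least $C_2\log Q+1$. Then $x\ll\log d$ and $1\leq m\ll(\log d)^2$.

Write $x=\sum_{p\leq y}x_p$ with $x_p\in p^{-1}\ZZ$, and let $T_p$ be the tree that Lemma~\ref{L:prime} attaches to $x_p$. The conductance of $\bigvee T_p$ is congruent to $x$ modulo $\ZZ$, and it is at most $C_2\log Q\leq x-1$. Wedge on single edges, at least one, to make the conductance equal to $x$. If the number of leaves is now odd, replace one of these edges by two paths of length $2$. Each such path has $\sigma=1/2$ and $\tau'=w=2$.

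The resulting tree $T$ has an even number of leaves, and it satisfies $|T|\ll\log d$ and $w(T)\ll\log y\ll\log\log d$. Moreover
\[
\tau(T)=\sigma(T)\tau'(T)=\frac{dm}Q\cdot4^i\prod_{p\leq y}\tau'(T_p),\qquad i\in\{0,1\}.
\]
The integers $m$, the primes $p\leq y$, and the integers $\tau'(T_p)\leq2^{C_2\log y}$ are all bounded by a fixed power of $\log d$. They are therefore less than $d$ when $d$ is large. \qed

\section{Proof of Theorem~\ref{T:main}(ii)}\label{S:hyperelliptic}

\begin{proposition}\label{P:hyper}
Let $T$ be a tree with an even number of leaves such that $\tau(T)$ is a non-square modulo $\ell$. Then $\POmega_n^+(\ell)$ and $\POmega_n^-(\ell)$ occur regularly for every even $n\geq(32w(T)+79)\lambda(T)$.
\end{proposition}

This implies Theorem~\ref{T:main}(ii), as follows. We may take $d$ to be the least positive non-square; it is an odd prime less than $\ell$. If $d<n$, apply Theorem~\ref{T:main}(i) with $a=2d$. Suppose that $d\geq n$. When $c$ is small, the inequality $2\leq d\leq\exp(cn/\log n)$ forces $n$, and hence $d$, to be large. Proposition~\ref{P:tree} then provides a tree $T$. All positive integers below $d$ are non-zero squares modulo $\ell$, so $\tau(T)$ is a non-square. Finally
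\[
(32w(T)+79)\lambda(T)\ll\log d\,\log\log d\leq cn,
\]
so Proposition~\ref{P:hyper} applies if $c$ is small enough.

It remains to prove the proposition. Fix $T$, and put $w=w(T)$, $g=\lambda(T)-1$ and $K=4w+2$. Note that $g$ is odd. We consider curves $y^2=F(x,t)$ of genus $g$ over $\QQ(t)$, where $F\in\QQ[x,t]$ has degree $2g+2$ in $x$. Let $\calF$ be the sheaf given by the $\ell$-torsion of the Jacobian. Let $\Delta(t)$ be the discriminant of $F$, viewed as a binary form of degree $2g+2$.

\subsection{The fiber attached to $T$}

Let $h(v)$ denote the distance from a vertex $v$ to the root. Choose an integer $b_v$ for each non-root vertex, in such a way that vertices with the same parent receive distinct integers. Put
\[
r_v(t)=\sum_{u\preceq v}b_ut^{h(u)-1},\qquad f_T(x,t)=\prod_{v\text{ a leaf}}\big((x-r_v(t))^2-t^{2h(v)}\big).
\]

\begin{lemma}\label{L:zero}
Suppose that $F\equiv f_T\pmod{t^K}$. Then $\mu:=\ord_{t=0}\Delta$ depends only on $T$. The monodromy $U$ of $\calF$ at $t=0$ satisfies
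\[
(U-I)^2=0,\qquad\rank(U-I)=g,\qquad\delta(U)=(2\epsilon)^g\tau(T).
\]
\end{lemma}
\begin{proof}
Consider two distinct roots of $f_T$, belonging to leaves $v$ and $v'$ (possibly equal). Their difference has valuation $h(u)$, where $u$ is the last common vertex of the paths to $v$ and $v'$. So at a root belonging to $v$, the derivative $\partial f_T/\partial x$ has valuation $2\sum_{u\preceq v}\lambda_u-h(v)\leq2w-h(v)$. By Hensel's lemma, the roots of $F$ are power series of the form $r_v\pm t^{h(v)}+O(t^{h(v)+1})$. This determines $\mu$.

For small $|t|$ and a non-root vertex $v$, let $D_v$ be the disc with center $r_v(t)$ and radius $|t|^{h(v)-1/2}$. These discs are nested or disjoint according to $T$, and $D_v$ contains exactly the $2\lambda_v$ roots belonging to the leaves at or below $v$. As $t$ goes once around $0$, the discs of the children of $v$ revolve $h(v)$ times around the center of $D_v$. When $v$ is a leaf, its two roots do the same. The resulting braid is therefore the product of the Dehn twists about all the circles $\partial D_v$. The leading coefficient of $F$ is a unit at $t=0$, so the monodromy of the curve is the lift of this braid that fixes the two points over $x=\infty$.

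The double cover is trivial over the complement of the leaf discs. The curve thus consists of two spheres joined by $g+1$ tubes, one for each leaf. Let $a_v$ be the class of the lift of $\partial D_v$ to the first sphere; the other lift has class $-a_v$. Then $U=\prod_vT_{a_v}^2$. The circles are disjoint, so $(U-I)^2=0$, and \eqref{E:Dehn} gives
\[
\omega((U-I)x,y)=2\epsilon\sum_v\omega(x,a_v)\,\omega(y,a_v).
\]

For a non-leaf $v$, the class $a_v$ is the sum of the classes of its children. The classes of the $g+1$ leaves span a direct summand of rank $g$ of the integral homology, and their sum is zero. Consequently $x\mapsto(\omega(x,a_v))_v$ maps the integral homology onto the lattice of integral flows on $\Gamma_T$; here $v$ labels the edge joining $v$ to its parent. This lattice has rank $g$. Its determinant for the standard inner product is $\tau(T)$, by Kirchhoff's theorem \cite{BHN}. Since $\ell\nmid2\tau(T)$, the lemma follows.
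\end{proof}

\subsection{Two auxiliary fibers}

For a tuple $\mathbf e=(e_1,\dots,e_g)$ with entries in $\{0,1,2,3\}$, put
\[
f_{\mathbf e}(x,z)=(x^2-1)\prod_{i=1}^g\big((x-3i)^2-z^{e_i}\big).
\]
Suppose that $F\equiv f_{\mathbf e}(x,t-s)$ modulo $(t-s)^b$, where $b>\max e_i$. By Hensel's lemma, the factorization into quadratics lifts to $F$, up to a unit. Hence $\ord_{t=s}\Delta=\sum e_i$. The monodromy of $\calF$ at $s$ is $\prod T_{a_i}^{e_i}$, where $a_1,\dots,a_g$ is a basis of a Lagrangian subspace.

We use $\mathbf e_1=(1,0,\dots,0)$ at $t=1$. At $t=2$ we use a tuple $\mathbf e_2\in\{1,2,3\}^g$, whose sum $e$ can be any integer in $[g,3g]$. The first fiber will supply a reflection. The second will let us adjust the dimension.

\subsection{The global curve}

\begin{lemma}\label{L:global}
There is a polynomial $F\in\QQ[x,t]$ of degree $2g+2$ in $x$ such that:
\begin{enumerate}[\rm (a)]
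\item $F$ is congruent to $f_T$ modulo $t^K$, to $f_{\mathbf e_1}(x,t-1)$ modulo $(t-1)^2$, and to $f_{\mathbf e_2}(x,t-2)$ modulo $(t-2)^4$;
\item $\deg\Delta=(4g+2)(K+7)$, and the monodromy of $\calF$ at $\infty$ is $\pm I$;
\item all zeros of $\Delta$ outside $\{0,1,2\}$ are simple;
\item the geometric monodromy group of $\calF$ is $\Sp_{2g}(\FF_\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P=t^K(t-1)^2(t-2)^4$, which is a square. By the Chinese remainder theorem, there is an $F_0$ satisfying (a) with $\deg_xF_0=2g+2$ and $\deg_tF_0<\deg P$. We take
\[
F=F_0+R^2P\cdot(G_0+tG_1),
\]
where $R$ is a positive integer and $G_0,G_1\in\QQ[x]$ have degree at most $2g+2$. Then (a) holds. Let $\mathcal D\subset\Aff^{2g+3}$ be the discriminant hypersurface in the space of binary forms. Its equation has degree $4g+2$, so (b) holds whenever $G_1\notin\mathcal D$. Over $\Aff^1-\{0,1,2\}$, our curve is the pullback of the universal hyperelliptic curve by the map
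\[
\phi(t)=G_0+tG_1+F_0/(R^2P).
\]

The universal curve over the complement of $\mathcal D$ has monodromy group $\Sp_{2g}(\FF_\ell)$ modulo $\ell$, because its integral monodromy contains the principal congruence subgroup of level $2$ \cite{AC}. By Zariski's theorem on general line sections, the same group is obtained on a general line $G_0^*+tG_1$. Choose such a line over $\QQ$, with $G_1\notin\mathcal D$. Choose finitely many loops on it, avoiding $t=0,1,2$, whose monodromies generate the group. If $R$ is large and $G_0$ is close to $G_0^*$, then $\phi$ is uniformly close to $G_0^*+tG_1$ on these loops. This gives (d).

Fix such an $R$. Varying $G_0$ translates $\phi$. By Kleiman's transversality theorem, for $G_0$ outside a proper closed subset, $\phi$ avoids the singular locus of $\mathcal D$ and is transverse to its smooth locus. This is (c). The rational points near $G_0^*$ are Zariski dense, so we can satisfy both conditions.
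\end{proof}

The number of zeros of $\Delta$ outside $\{0,1,2\}$ is
\[
N=(4g+2)(4w+9)-\mu-1-e .
\]
At each of them exactly two branch points collide, and the monodromy of $\calF$ is a transvection.

\subsection{Proof of Proposition~\ref{P:hyper}}

The cover $t=3z^2-2z^3$ has monodromy group $\mathfrak S_3$. Its local monodromy is a transposition at $0$ and at $1$, and a $3$-cycle at $\infty$. Let $\calG$ be the rank $2$ sheaf on $\Aff^1_\QQ-\{0,1\}$ attached to the sum-zero part of the permutation representation. It is absolutely irreducible and carries a symmetric pairing of discriminant $3$. A transposition acts as a reflection whose fixed line is spanned by a vector of norm $6$.

Choose $m\geq1$ distinct rational points that are not zeros of $\Delta$. Let $\calL_m$ be the quadratic sheaf of the monic polynomial with these roots, and put
\[
\calH=\calF\otimes\calG\otimes\calL_m .
\]
This sheaf has rank $4g$ and a non-degenerate alternating pairing with values in $\FF_\ell(1)$.

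The group $\Sp_{2g}(\FF_\ell)$ is perfect, while the geometric monodromy group of $\calG\otimes\calL_m$ is solvable. The joint monodromy group is therefore their direct product, and (H1) follows. The monodromy of $\calH$ at $\infty$ is $\pm I$ tensored with a $3$-cycle. So $\det(I+A)$ is $1$ or $3^{2g}$, which gives (H3).

At $t=0$ and $t=1$, the local monodromy of $\calH$ is $U\oplus(-U)$, where $U$ is that of $\calF$. Its invariant $\delta$ is $6^{\rank(U-I)}\delta(U)$. At the other zeros of $\Delta$, the local monodromy is $U\otimes I$, with invariant $3^{\rank(U-I)}\delta(U)^2$. At the $m$ chosen points it is $-I$. Thus (H2) holds. Recalling that $2$ and $3$ are squares and that $g$ is odd, we obtain the following table.
\begin{center}
\begin{tabular}{c||c|c|c|c|c}
$s_i$ & $0$ & $1$ & $2$ & the $N$ simple zeros & the $m$ chosen points\\\hline
$\dim H_i$ & $3g$ & $2g+1$ & $2g$ & $2$ & $4g$\\
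$\rho_i$ & $g$ & $1$ & $2g$ & $2$ & $0$\\
$\delta(A_i)$ & $\epsilon\,\tau(T)$ & $\epsilon$ & $1$ & $1$ & $1$
\end{tabular}
\end{center}
The integer $\rho_i$ is odd only at $0$ and $1$, and it equals $1$ at $t=1$. This is condition (A) of Theorem~\ref{T:criterion}. Condition (B) holds because $m\geq1$. Condition (C) holds because $\sum_{\rho_i\geq3}\rho_i\leq3g$ and $\sum\dim H_i>7g$. The product in (D) is the class of $\tau(T)$. The theorem therefore applies in dimension
\[
7g+1+2N+4gm=n_1-2e+4gm,\qquad\text{where } n_1=7g-1+(8g+4)(4w+9)-2\mu .
\]

The integer $n_1$ is even, depends only on $T$, and is at most $(32w+79)(g+1)$. Let $n\geq n_1$ be even. Choose $e\in[g,3g]$ such that $4g$ divides $n-n_1+2e$, and let $m\geq1$ be the quotient. With these choices the dimension is exactly $n$. This proves Proposition~\ref{P:hyper}, and with it Theorem~\ref{T:main}. \qed

\end{document}
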